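\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathcal{F}}
\newcommand\Wr{\operatorname{Wr}}
\newcommand\ord{\operatorname{ord}}
\newcommand\tr{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A subspace theorem for multivalued functions]
{The subspace theorem for multivalued functions and nonlinear first order equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osgood and the Chudnovskys proved the theorems of Roth and Schmidt over $\C(x)$ for solutions of linear differential equations. We prove Schmidt's subspace theorem, in any number of variables, for solutions of nonlinear first order equations of general type. It follows from a subspace theorem for multivalued analytic functions whose hypotheses concern only analytic continuation and monodromy.
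\end{abstract}
\maketitle

\section*{Introduction}

In \cite{Ko}, Kolchin proved an analogue of Liouville's theorem for power series satisfying an algebraic differential equation. The question whether such series satisfy Roth's theorem is known as Kolchin's problem. Its higher dimensional form asks for the following two statements.
\begin{enumerate}
\item If $y_1,\dots,y_m$ satisfy algebraic differential equations and are linearly independent over $\C(x)$, then for polynomials $f_1,\dots,f_m$, not all zero,
$$
\ord\,(f_1y_1+\dots+f_my_m)\ \leq\ (m+\epsilon)\max_i\,\deg f_i\ +\ C(\epsilon)\ .
$$
\item Schmidt's subspace theorem holds for linear forms with such coefficients.
\end{enumerate}
The constant $m$ in (1) is the least possible, since with polynomials of degree at most $h$ one can always reach the order $m(h+1)-1$.

For algebraic functions see \cite{Ra}. The case of linear differential equations was solved by D.~and G.~Chudnovsky \cite{CC} and by Osgood \cite{Os}. For nonlinear equations, Kolchin's theorem and the multiplicity estimates of Nesterenko \cite{Ne} give bounds in which $m+\epsilon$ is replaced by a constant depending on the equation.

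In this paper we prove (1) and (2), for every $m$, when the coefficients lie in a field generated by algebraic functions and by solutions of first order equations of general type (Theorem \ref{ode}). These are the first order equations which cannot be reduced to a Riccati or a Weierstrass equation.

The result follows from two statements in which no differential equation appears (Theorems \ref{main} and \ref{oneform}). They apply to functions which can be continued along all paths avoiding a polar set. This set may be dense, which is needed because a solution of a nonlinear equation can have new branch points on every sheet. The closest earlier result of this kind is Stahl's theorem on Pad\'e approximants \cite{Sta}, which concerns $m=2$ and a compact polar set.

We do not settle the problem for all algebraic differential equations. Our hypotheses exclude natural boundaries. They also fail for some solutions of first order equations of Riccati or Weierstrass type, for instance for $\sqrt{1+e^x}$.

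Here is an outline of the proof. A sequence of counterexamples gives, in the limit, a subharmonic function for every linear form. At each point the values of these functions filter the space of forms. The main step is to show that the sum of the levels of this filtration is again subharmonic (Theorem \ref{local}). The Wronskian of a basis does not show this, since it may be much too small. We use the Wronskians of all subsets. The identities among them define a matroid, and a positive combination of the Wronskians attached to a flag in this matroid supports the sum from below. We then pass from one sheet to another along Brownian paths.

Several ingredients are borrowed. Subharmonic limits were used in value distribution theory by Eremenko and Sodin \cite{ES}; see also \cite{EZ}. Our choice of flag is modelled on Nochka's weights \cite{No} and on the Harder--Narasimhan filtration. The reduction of moving coefficients to constant ones is that of Osgood \cite{Os} and Steinmetz \cite{Ste}. For Brownian motion in Nevanlinna theory see \cite{Ca}.

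\subsection{Notation}
We denote by $k$ the algebraic closure of $\C(x)$ and by $\Wr$ the Wronskian, with $\Wr(\emptyset)=1$. For $f\in\C[x]^m$ we put $\deg f=\max_i\deg f_i$ and $a\cdot f=\sum a_if_i$. The constant $-\infty$ is regarded as a subharmonic function.

Countable unions of polar sets are polar; in particular, countable sets are polar. A polar set has zero length, and a Brownian path starting outside it almost surely never meets it.

\section{Formulation of the main results}

\subsection{Continuable germs}\label{germs}
A meromorphic germ at $z\in\C$ is called {\it continuable} if there is a polar set $\Sigma\subset\C$ such that the germ has a meromorphic continuation along every path $\gamma$ with $\gamma(0)=z$ and $\gamma(t)\notin\Sigma$ for $t>0$. For countable $\Sigma$ these are the $\mathcal S$-functions of Khovanskii \cite{Kh}.

Suppose that finitely many continuable germs are given at the points of a finite set $S\subset\C$. Choose one set $\Sigma\supset S$ for all of them. For $x\notin\Sigma$, let $\F_x$ be the field generated over $\Q$ by all their continuations to $x$. It is countable by the Poincar\'e--Volterra theorem. Paths in $\C-\Sigma$ induce isomorphisms between the fields $\F_x$.

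Fix $x_0\notin\Sigma$. We call $\F=\F_{x_0}$ {\it the monodromy field} of the given germs. Loops in $\C-\Sigma$ act on $\F$ by automorphisms. The elements in the orbit of $y$ are the {\it branches} of $y$, and the fixed elements are called {\it single-valued}. For $z\in S$, let $\F_z$ be the field of meromorphic germs at $z$ which lie in $\F_x$ at all nearby points $x\notin\Sigma$.

A small perturbation moves a path off any polar set, so these notions do not change when $\Sigma$ is enlarged. After adding a countable set to $\Sigma$ and moving $x_0$, we may assume that every nonzero element of $\F_x$ is holomorphic and nonzero at $x$, for all $x\notin\Sigma$.

\subsection{Linear forms}
For each $z\in S$, let $L_{z,1},\dots,L_{z,m}$ be linearly independent linear forms in $m$ variables whose coefficients are continuable germs at $z$. Let $\F$ be the monodromy field of all the coefficients. Consider the condition
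\begin{enumerate}
\item[(R)] Every single-valued element of $\F$ is a rational function.
\end{enumerate}

\begin{theorem}\label{main}
Assume {\rm (R)}, and let $\epsilon>0$. There are a number $h_0$ and finitely many hyperplanes of $\C(x)^m$ such that
\begin{equation}\label{ineq}
\sum_{z\in S}\ \sum_{i=1}^m\ \ord_z L_{z,i}(f)\ \leq\ (m+\epsilon)\,\deg f
\end{equation}
for every $f\in\C[x]^m$ of degree at least $h_0$ outside these hyperplanes.
\end{theorem}

For one form, condition (R) can be replaced by a condition on a determinant, and there are no exceptional hyperplanes.

\begin{theorem}\label{oneform}
Let $y=(y_1,\dots,y_m)$ be a vector of continuable germs at $z$. Suppose that some $m$ branches of the vector $y$ have a determinant which is not identically zero. Then for every $\epsilon>0$ there is a constant $C$ such that
$$
\ord_z\,(y\cdot f)\ \leq\ (m+\epsilon)\,\deg f+C
\qquad\text{for all nonzero } f\in\C[x]^m .
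$$
\end{theorem}

Both theorems are proved in Section \ref{proofs}.

\begin{remark}\label{descent}
The reduced echelon basis of a monodromy invariant subspace of $\F^m$ is unique, so its entries are single-valued. Under (R) they are rational. Apply this to the span of the branches of $y$. We see that under (R) the hypothesis of Theorem \ref{oneform} holds whenever $y_1,\dots,y_m$ are linearly independent over $\C(x)$.
\end{remark}

Some hypothesis on the monodromy is necessary: the conclusion fails for $(1,y)$ when $y$ is the entire function $\sum x^{n!}/(n!)!$.

\begin{corollary}\label{powers}
Let $y$ be a continuable germ at $z$ with at least $d+1$ branches. For every $\epsilon>0$ there is a constant $C$ such that
$$
\ord_z P(x,y)\ \leq\ (d+1+\epsilon)\,\deg_xP+C
$$
for all nonzero $P\in\C[x,Y]$ with $\deg_YP\leq d$.
\end{corollary}
\begin{proof}
For the vector $(1,y,\dots,y^d)$ the determinant in Theorem \ref{oneform} is a Vandermonde determinant.
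\end{proof}

By Lemma \ref{painleve}, every germ obtained from $\C(x)$ by solving finitely many first order algebraic equations in succession is continuable. So Theorem \ref{oneform} and Corollary \ref{powers} apply to triangular systems of any order.

\subsection{First order equations}
Let $y$ be transcendental over $k$ and satisfy an equation $F(x,y,y')=0$, where $F$ is a nonzero polynomial. Following \cite{KRS}, we call $y$ {\it a solution of general type} if no $t\in k(y,y')-k$ satisfies a Riccati or a Weierstrass equation
$$
t'=a_2t^2+a_1t+a_0\ ,\qquad\quad (t')^2=a\,(4t^3-g_2t-g_3)\ ,
$$
with $a,a_i\in k$, $g_2,g_3\in\C$, and $g_2^3\neq27g_3^2$.

\begin{theorem}\label{ode}
For each $z\in S$, let $K_z$ be a differential field generated over $\C(x)$ by finitely many meromorphic germs at $z$, each of which is algebraic or a solution of general type. Then the elements of the fields $K_z$ are continuable, and the monodromy field of any finite set of them satisfies {\rm (R)}. Consequently:
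\begin{enumerate}
\item The conclusion of Theorem \ref{oneform} holds for all $y_1,\dots,y_m\in K_z$ which are linearly independent over $\C(x)$.
\item The conclusion of Theorem \ref{main} holds whenever, for each $z$, the coefficients of the forms $L_{z,i}$ lie in $K_z$.
\end{enumerate}
\end{theorem}

The generators may solve different equations. Theorem \ref{ode} is proved in Section \ref{general}.

\medskip\noindent
{\bf Example:} Consider an Abel equation $y'=a_ny^n+\dots+a_2y^2$ with $n\geq3$ and $a_i\in\C(x)$, where $a_2$ and $a_3$ have no rational antiderivative. Its transcendental solutions are of general type \cite{KRS}. For instance, the solution of $xy'=y^3+y^2$ with $y(1)=1$ is given by $2x=(1+1/y)\,e^{1-1/y}$. For fixed $d$, the largest order of vanishing at $x=1$ of a nonzero $P(x,y)$ with $\deg_YP\leq d$ and $\deg_xP\leq h$ is therefore $(d+1)h+o(h)$.

\section{Proof of Theorems \ref{main} and \ref{oneform}}\label{proofs}

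\subsection{Level functions}
Let $E$ be a finite dimensional vector space over a field. A {\it level function} is a map $u:E\to[-\infty,\infty)$ such that $u(0)=-\infty$, $u(ca)=u(a)$ for $c\neq0$, and $u(a+b)\leq\max(u(a),u(b))$. The subspaces $E_\lambda=\{a\mid u(a)\leq\lambda\}$ form a filtration with finitely many terms. Put
$$
\tr u\ =\ \min_{\beta}\ \sum_{a\in\beta}u(a)\ ,
$$
where $\beta$ runs over the bases of $E$. The minimum is attained at any basis adapted to the filtration. If $u\leq U$, then
\begin{equation}\label{layer}
\tr u\ =\ U\dim E-\int_{-\infty}^U\dim E_\lambda\ d\lambda\ .
\end{equation}

Fix positive numbers $h_n\to\infty$. A sequence $g=(g_n)$ of holomorphic functions on a connected Riemann surface is {\it moderate} if the functions $h_n^{-1}\log|g_n|$ are locally uniformly bounded above. Along a subsequence these functions converge in $L^1_{loc}$ to a subharmonic function, or locally uniformly to $-\infty$ (\cite{Ho}, Theorem 3.2.12). We denote the limit by $[g]$. For countably many moderate sequences we may use a single subsequence, and we shall do so without further mention.

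\begin{theorem}\label{local}
Let $E$ be a finite dimensional $\Q$-vector space. Let $a\mapsto g_a$ be a $\Q$-linear map from $E$ to the moderate sequences on a disc $\Delta$, such that all the limits $[g_a]$ exist. For $x\in\Delta$, let $w(x)$ be the trace of the level function $a\mapsto[g_a](x)$. Then $w$ is subharmonic.
\end{theorem}

That $a\mapsto[g_a](x)$ is a level function follows from Lemma \ref{limits}. Theorem \ref{local} is proved in Section \ref{prooflocal}. It has the following global consequence, proved in Section \ref{proofglobal}. Condition (R) is not assumed here.

\begin{proposition}\label{global}
Let $g_n\in\C[x]^q$ be nonzero, with $\deg g_n\leq h_n+O(1)$. After passing to a subsequence, there is a monodromy invariant subspace $V\subsetneq\F^q$ with the following property.

For each $z\in S$, let $A_z\subset\F_z^q$ be a family which is linearly independent modulo $V$ at the points near $z$. Suppose that for $a\in A_z$ there are numbers $\kappa_z(a)\geq0$ with
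$$
\ord_z(a\cdot g_n)\ \geq\ (\kappa_z(a)-o(1))\,h_n\ .
$$
Then $\ \sum_{z\in S}\sum_{a\in A_z}\kappa_z(a)\leq q-\dim V$.
\end{proposition}

\subsection{Proof of Theorem \ref{oneform}}
If the theorem fails, there are nonzero $f_n$ with $\ord_z(y\cdot f_n)\geq(m+\epsilon)h_n$, where $h_n=\deg f_n+n$. Apply Proposition \ref{global} to $g_n=f_n$. The branches of $y$ span $\F^m$, and $V$ is invariant and proper. Hence $y\notin V$. Taking $A_z=\{y\}$ we get $m+\epsilon\leq m$, a contradiction.

\subsection{Proof of Theorem \ref{main}}
We may assume $\epsilon\leq1$. There are countably many nonzero $b\in\F^m$ with rational entries. Enumerate the hyperplanes $b\cdot f=0$. If the theorem fails, there are $f_n$ of degree $h_n\geq n$ which violate (\ref{ineq}) and lie outside the first $n$ hyperplanes. Passing to a subsequence, we obtain limits
$$
\kappa_{z,i}=\lim_n\ \min\bigl(h_n^{-1}\ord_zL_{z,i}(f_n),\,m+1\bigr)\ \geq\ 0\ ,
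\qquad \sum_{z,i}\kappa_{z,i}\geq m+\epsilon\ .
$$

We construct invariant subspaces $\F^m=V_0\supsetneq V_1\supsetneq\dots\supsetneq V_s=0$. Suppose that $V_j\neq0$ is given. By Remark \ref{descent} it has a basis $b_1,\dots,b_q$ with rational entries. Let $D\in\C[x]$ be a common denominator, and put
$$
g_n\ =\ D\,(b_1\cdot f_n,\dots,b_q\cdot f_n)\ .
$$
These polynomial vectors are nonzero for large $n$ and have degree at most $h_n+O(1)$. Identify $V_j$ with $\F^q$ by means of the basis, and let $V_{j+1}$ be the subspace given by Proposition \ref{global}.

Fix $z\in S$. Regard $L_{z,1},\dots,L_{z,m}$ as a basis of $\F_z^m$. For $a\neq0$ in $\F_z^m$, let $\kappa_z(a)$ be the least $\kappa_{z,i}$ such that $L_{z,i}$ occurs in the expansion of $a$. Then $\ord_z(a\cdot f_n)\geq(\kappa_z(a)-o(1))h_n$.

The spaces $V_j$ have rational bases, so they define a filtration of $\F_z^m$. The function $\kappa_z$ defines another one. Choose a basis $A_z$ adapted to both. Then $\sum_{a\in A_z}\kappa_z(a)=\sum_i\kappa_{z,i}$. The elements of $A_z$ in $V_j-V_{j+1}$ are independent modulo $V_{j+1}$, so Proposition \ref{global} gives
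$$
\sum_{z\in S}\ \ \sum_{a\in A_z\cap(V_j-V_{j+1})}\kappa_z(a)\ \leq\ \dim V_j-\dim V_{j+1}\ .
$$
Summing over $j$ we get $\sum\kappa_{z,i}\leq m$. This contradiction proves the theorem.

\subsection{Proof of Proposition \ref{global}}\label{proofglobal}
Scale $g_n$ so that $\max_{|x|=1}\|g_n(x)\|=1$. Then $\|g_n(x)\|\leq\max(1,|x|)^{\deg g_n}$.

For $a\in\F^q$, let $X_a$ be the unramified Riemann surface over $\C$ formed by all holomorphic continuations of $a$. The sequence $(a\cdot g_n)$ is moderate on $X_a$. Since $\F$ is countable, we may assume that all the limits $[a\cdot g]$ exist. For $x\notin\Sigma$, an element $a\in\F_x^q$ is a point of one of these surfaces. Let $u_x(a)$ be the value of the limit at that point. By Lemma \ref{limits}, $u_x$ is a level function on the $\F_x$-space $\F_x^q$, and
\begin{equation}\label{growth}
u_x\ \leq\ \log^+|x|\ .
\end{equation}

Let $V$ be the set of $a\in\F^q$ such that $[a\cdot g]\equiv-\infty$ on $X_a$. It is a subspace. It is invariant because all branches of $a$ have the same surface. By our scaling it does not contain all the coordinate vectors.

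Put $d=q-\dim V$, and choose $d$ coordinate vectors spanning a complement $\F^d$ to $V$. By invariance they span a complement at every $x\notin\Sigma$. Adding an element of $V$ does not change $u_x$. Define
$$
w(x)\ =\ \tr\bigl(u_x|_{\F_x^d}\bigr)\ ,\qquad x\notin\Sigma\ .
$$
For $a\notin V$ the limit $[a\cdot g]$ is finite outside a polar set. Moving the base point, we may therefore assume that $w(x_0)>-\infty$.

Put $\kappa_z=\sum_{a\in A_z}\kappa_z(a)$, $\ \kappa=\sum_z\kappa_z$, and $H(x)=\sum_z\kappa_z\log|x-z|$. For $a\in A_z$, the Schwarz lemma on a small disc about $z$ gives $u_x(a)\leq\kappa_z(a)\log|x-z|+O(1)$. Complete $A_z$ to a basis modulo $V$ by coordinate vectors. We get $w(x)\leq\kappa_z\log|x-z|+O(1)$ near $z$. Elsewhere we use $w(x)\leq d\log^+|x|$. Together these bounds give a constant $C$ such that
\begin{equation}\label{major}
w(x)\ \leq\ H(x)-(\kappa-d)\log^+|x|+C\qquad\text{for all } x\notin\Sigma\ .
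\end{equation}

Let $B_t$ be Brownian motion starting at $x_0$. For large $R$ and small $\delta$, let $\tau$ be the first time at which $|B_t|=R$ or $B_t$ is at distance $\delta$ from $S$.

\medskip
{\bf Claim:} {\it $w(x_0)\leq\mathbb E\,w(B_\tau)$.}
\medskip

Take the $\Q$-subspaces $M_j\subset\F$ of Lemma \ref{folner}, and put $E_j=M_j^d\subset\F^d$ and $\ell_j=\dim_\Q M_j$. Let $X_j$ be the surface of simultaneous holomorphic continuations of a $\Q$-basis of $E_j$. For $\xi\in X_j$, let $w_j(\xi)$ be the trace of $a\mapsto[a\cdot g](\xi)$ on the $\Q$-space $E_j$. By Theorem \ref{local}, $w_j$ is subharmonic on $X_j$.

Almost surely $B_t$ avoids $\Sigma$. It then lifts for all times to a Brownian motion $\tilde B_t$ on $X_j$, starting at the point given by the original germs. Up to time $\tau$ we have $w_j(\tilde B_t)\leq d\,\ell_j\log R$ by (\ref{growth}). Stop also at the exit times from an exhaustion of $X_j$ by relatively compact domains. These times tend to infinity, so optional stopping and Fatou's lemma give
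\begin{equation}\label{stop}
w_j(\tilde B_0)\ \leq\ \mathbb E\,w_j(\tilde B_\tau)\ .
\end{equation}

Fix a path in $\C-\Sigma$ from $x_0$ to $x$, and use it to pull $u_x$ back to $\F^d$. The value of $w_j$ at the end of the lifted path is the trace of the restriction of this level function to $E_j$. Apply Lemma \ref{folner} to each term of its filtration. It shows that this value, divided by $\ell_j$, tends to $w(x)$. Now divide (\ref{stop}) by $\ell_j$ and use Fatou's lemma again. The claim follows.

\medskip
Suppose that $\kappa>d$. Since $H$ is harmonic outside $S$, we have $\mathbb E\,H(B_\tau)=H(x_0)$. The claim and (\ref{major}) give
$$
w(x_0)\ \leq\ H(x_0)+C-(\kappa-d)\,\mathbb P(|B_\tau|=R)\,\log R\ .
$$
The probability tends to $1$ as $\delta\to0$. Letting then $R\to\infty$ we get $w(x_0)=-\infty$, a contradiction. Hence $\kappa\leq d$.

\subsection{Proof of Theorem \ref{local}}\label{prooflocal}
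The function $w$ is an infimum of subharmonic functions, so it is upper semicontinuous. By the usual proof of the maximum principle, it suffices to show the following. At every point $p$ with $w(p)>-\infty$, the mean of $w$ over the circle $|x-p|=r$ is at least $w(p)$ for some arbitrarily small values of $r$.

We may assume that $[g]$ exists for every $g$ in the countable differential ring generated by the $g_a$. For a finite set $\beta\subset E$ put
$$
\Wr(\beta)=\Wr(g_a\mid a\in\beta)\ ,\qquad W_\beta=[\Wr(\beta)]\ .
$$
Write $u_a=[g_a]$ and $U=\max_au_a$. This maximum is attained on any fixed basis, so $U$ is subharmonic. By Lemma \ref{limits},
\begin{equation}\label{upper}
W_\beta\ \leq\ \sum_{a\in\beta}u_a\ .
\end{equation}
We need two classical identities:
\begin{align}
\Wr\bigl(\Wr(\gamma,a),\Wr(\gamma,b)\bigr)\ &=\ \Wr(\gamma)\,\Wr(\gamma,a,b)\ ,\label{jacobi}\\
\Wr(\beta)\,\Wr(\beta')\ &=\ \sum_{a\in\beta'}\pm\Wr(\beta,a)\,\Wr(\beta'-a)\ ,\label{exchange}
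\end{align}
where $|\beta'|=|\beta|+1$. The first is due to Jacobi. For the second, replace the last row of the Wronski matrix of $\beta'$ by the row with entries $\Wr(\beta,a)$. This multiplies the determinant by $\Wr(\beta)$. Then expand along that row.

Until the last step we assume that $u_a(p)$ has the same finite value $c$ for all $a\neq0$. Call $\beta$ {\it free} if $W_\beta(p)=|\beta|\,c$.

\medskip
{\bf Claim 1:} {\it The free sets are the independent sets of a matroid on $E$. Its rank function $\rho$ satisfies $\rho(A)\geq1$ for subspaces $A\neq0$, and $\rho(A+B)+\rho(A\cap B)\leq\rho(A)+\rho(B)$ for all subspaces $A,B$.}
\medskip

Let $\beta\neq\emptyset$ be free. Expansion along the last row shows that $\beta-a$ is free for some $a$. So $\beta$ has an ordering whose initial segments are all free. By (\ref{jacobi}) and Lemma \ref{limits},
$$
W_\gamma+W_{\gamma,a,b}\ \leq\ W_{\gamma,a}+W_{\gamma,b}\ .
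$$
In view of (\ref{upper}), if $\gamma$ and $\gamma\cup\{a,b\}$ are free, then so are $\gamma\cup\{a\}$ and $\gamma\cup\{b\}$. Thus the property of the ordering survives adjacent transpositions, and every subset of $\beta$ is free.

If $\beta,\beta'$ are free and $|\beta'|=|\beta|+1$, then (\ref{exchange}) and (\ref{upper}) give an $a\in\beta'-\beta$ with $\beta\cup\{a\}$ free. So we have a matroid, of rank at most $\dim E$. Since $\Wr(\beta,a)$ is linear in $a$, every subset of $E$ has the same rank as its span. In particular $\rho(A+B)=\rho(A\cup B)$, and the inequality is the submodularity of the rank. Nonzero singletons are free by assumption. This proves Claim 1.

\medskip
{\bf Claim 2:} {\it There are nonzero subspaces $A_1,\dots,A_l$ and numbers $\nu_j\geq0$ such that $\dim B\leq\sum_j\nu_j\,\rho(B\cap A_j)$ for every subspace $B$, with equality for $B=E$.}
\medskip

Put $A_0=0$. As long as $A_{j-1}\neq E$, choose $A_j\supsetneq A_{j-1}$ minimizing
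$$
\theta_j\ =\ \frac{\rho(A_j)-\rho(A_{j-1})}{\dim A_j-\dim A_{j-1}}\ .
$$
Then $0<\theta_1\leq\dots\leq\theta_l$. Put $s_j=1/\theta_j$, $\ s_{l+1}=0$, and $\nu_j=s_j-s_{j+1}$. Write $B_j=B\cap A_j$. By minimality and Claim 1,
\begin{align*}
\dim B_j-\dim B_{j-1}\ &=\ \dim(B_j+A_{j-1})-\dim A_{j-1}\\
&\leq\ s_j\bigl(\rho(B_j+A_{j-1})-\rho(A_{j-1})\bigr)\ \leq\ s_j\bigl(\rho(B_j)-\rho(B_{j-1})\bigr)\ ,
\end{align*}
with equality throughout if $B=E$. Summation by parts proves Claim 2.

\medskip
Choose a maximal free subset $\beta_j$ of each $A_j$, and put
$$
\psi\ =\ \sum_j\nu_j\,W_{\beta_j}\ .
$$
This function is subharmonic, and $\psi(p)=c\dim E=w(p)$.

Apply Lemma \ref{circles} to the family of all $W_\beta$ which are finite at $p$. For $N$ take the union of the exceptional sets in Lemma \ref{limits}(3) over all pairs of our Wronskians. For small $\eta>0$ we obtain arbitrarily small sets $\Gamma$, each consisting of a circle about $p$ and one radius, on which $|W_{\beta_j}-W_{\beta_j}(p)|<\eta$ for all $j$.

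\medskip
{\bf Claim 3:} {\it If $\eta$ and $\Gamma$ are small enough, then $W_\beta=W_{\beta_j}$ on $\Gamma$ for every maximal free subset $\beta$ of $A_j$.}
\medskip

Let $t=\rho(A_j)$. Let $W^*$ be the maximum of $W_\alpha$ over the subsets $\alpha$ of size $t+1$ of a fixed basis of $A_j$, or $-\infty$ if there are none. By multilinearity $W_\alpha\leq W^*$ for every $\alpha\subset A_j$ of size $t+1$. We have $W^*(p)<(t+1)c$, and $W^*$ and $U$ are upper semicontinuous. Hence for small $\eta$ and $\Gamma$,
\begin{equation}\label{gap}
(t-1)U+W^*\ <\ 2\,W_{\beta_j}\qquad\text{on }\Gamma\ .
\end{equation}

Any two bases of a matroid are joined by a chain of single exchanges. So it is enough to treat two maximal free sets $\gamma\cup\{a\}$ and $\gamma\cup\{b\}$, assuming that $W_{\gamma,a}=W_{\beta_j}$ on $\Gamma$. The function $\varphi=W_{\gamma,b}-W_{\gamma,a}$ is absolutely continuous on $\Gamma$ and vanishes at $p$. At any zero of $\varphi$ on $\Gamma$, inequalities (\ref{upper}) and (\ref{gap}) give
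$$
W_\gamma+W_{\gamma,a,b}\ <\ W_{\gamma,a}+W_{\gamma,b}\ .
$$
The left side is upper semicontinuous and the right side is continuous on $\Gamma$, so this holds on a neighbourhood of the zero in $\Gamma$. By (\ref{jacobi}) and Lemma \ref{limits}(3), the derivative of $\varphi$ along $\Gamma$ vanishes almost everywhere in that neighbourhood. Thus the zero set of $\varphi$ is open and closed in the connected set $\Gamma$. This proves Claim 3.

\medskip
Now fix $x\in\Gamma$, and put $E_\lambda=\{a\mid u_a(x)\leq\lambda\}$. Extending free sets step by step along this filtration, we find a maximal free subset $\beta$ of $A_j$ with $|\beta\cap E_\lambda|=\rho(E_\lambda\cap A_j)$ for all $\lambda$. By Claim 3 and (\ref{upper}),
$$
W_{\beta_j}(x)\ \leq\ \sum_{a\in\beta}u_a(x)\ =\ U(x)\,\rho(A_j)-\int_{-\infty}^{U(x)}\rho(E_\lambda\cap A_j)\,d\lambda\ .
$$
Multiply by $\nu_j$ and add. Claim 2 and (\ref{layer}) give
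\begin{equation}\label{support}
\psi\leq w\ \text{ on }\Gamma\ ,\qquad \psi(p)=w(p)\ .
\end{equation}
Since $\psi$ is subharmonic, this is the required mean value inequality.

Finally, let $c_1<\dots<c_s$ be the values of $u_a(p)$ for $a\neq0$, with no restriction on $s$. They are finite because $w(p)>-\infty$. Split the filtration at $p$ as $E=\bigoplus E^i$, where $u_a(p)=c_i$ on $E^i-\{0\}$. Let $U^i,w^i,\psi^i$ be the functions attached to $E^i$. Lemma \ref{circles} allows us to choose one $\Gamma$ on which (\ref{support}) holds for every $i$.

For $a\in E^i-\{0\}$ we then have on $\Gamma$
$$
\psi^i-(\dim E^i-1)\,U^i\ \leq\ u_a\ \leq\ U^i\ .
$$
For small $\eta$ and $\Gamma$, these bounds confine the levels of the spaces $E^i$ to disjoint intervals about the numbers $c_i$. Hence the level of a sum $\sum a_i$, with $a_i\in E^i$, is the largest level of its terms, and $w=\sum w^i$ on $\Gamma$. So (\ref{support}) holds with $\psi=\sum\psi^i$. The theorem is proved.

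\section{Solutions of general type}\label{general}

\subsection{Algebraic relations and branches}
We use two known results.

\begin{theorem}\label{hrushovski}
Let $y_1,\dots,y_r$ be solutions of general type in a differential field extension of $k$.
\begin{enumerate}
\item If they are algebraically dependent over $k$, then so are two of them.
\item The minimal equation of $y_1$ over $k$ has only finitely many solutions which are algebraic over $k(y_1)$ and do not lie in $k$.
\end{enumerate}
\end{theorem}

This is Hrushovski's theorem that such equations are geometrically trivial and $\aleph_0$-categorical; see \cite{FM}, and \cite{FLLN}, Section 3. For solutions of different equations, part (1) also uses the standard fact that nonorthogonal trivial minimal types over an algebraically closed base are not weakly orthogonal (\cite{Pi}, Chapter 2).

The second result is the theorem of Fuchs and Poincar\'e (see \cite{Mat}). Let $K$ be a differential function field in one variable over $k$, with constants $\C$. If the derivation preserves the local ring of every place of $K/k$, then some element of $K-k$ satisfies a Riccati or a Weierstrass equation.

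The next lemma is a form of Malmquist's theorem \cite{Mal}. We include a proof.

\begin{lemma}\label{malmquist}
A germ $y$ which is a solution of general type has infinitely many branches.
\end{lemma}
\begin{proof}
Let $Y$ be the finite set of solutions attached to $y$ in Theorem \ref{hrushovski}(2). Let $K$ be the differential field generated over $k$ by the coefficients of $\prod_{\eta\in Y}(T-\eta)$. Galois theory gives $k\subsetneq K\subseteq k(y,y')$.

Two different differential $k$-embeddings of $K$ into an algebraically closed differential field have algebraically independent images. Indeed, otherwise the images have the same algebraic closure. Extensions of both embeddings then carry $Y$ onto the set of all transcendental solutions in that closure, so the embeddings agree on $K$.

By the theorem of Fuchs and Poincar\'e, $K$ has a place $b$ with a local parameter $t$ such that $t'$ has a pole of order $e\geq1$ at $b$. Choose $\phi\in K-k$ whose only pole is $b$. All these objects are defined over a finite extension $k_0$ of $\C(x)$.

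Suppose that $y$ has finitely many branches. By Lemma \ref{painleve}, $y$ is algebroid outside a finite set, and so is $\phi$. As $\phi$ is transcendental, it has an essential singularity, which we may place at $\infty$. Take a finite branched Galois covering $X$ of a punctured neighbourhood of $\infty$ on which $y$, $k_0$, $t$ and $\phi$ are meromorphic and $T(r,\phi)/\log r\to\infty$. We use Nevanlinna theory for algebroid functions on $X$ \cite{Va}.

Since $\phi'/\phi$ has a pole at $b$, the element $\phi$ is integral over $k_0[\phi'/\phi]$. By the lemma on the logarithmic derivative, $m(r,\phi)=o(T(r,\phi))$ outside a set of $r$ of finite measure. We shall show that $N(r,\phi)=o(T(r,\phi))$ as well, which is a contradiction.

Let $\xi\in X$ be a pole of $\phi$ with $|x(\xi)|$ large, and let $\mu=\ord_\xi t>0$. The order of the pole is a fixed multiple of $\mu$. Near $b$ the equation reads $dx/dt=t^e\cdot(\text{unit})$. It has a local first integral of the form $x-a\,\sigma(t)^{e+1}$, where $a\in k_0-\{0\}$ and $\sigma=t+\dots\in k_0[[t]]$ do not depend on $\xi$. Thus $x-x(\xi)=a\,\sigma(t)^{e+1}$ near $\xi$.

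Let $g$ generate the stabilizer of $\xi$ in the Galois group. It fixes $k_0$, and it multiplies $\sigma(t)$ by a primitive root of unity $\zeta$ of order $e+1$. So near $\xi$ we have $t\circ g=\iota(t)$, where $\iota=\sigma^{-1}(\zeta\sigma)\in k_0[[t]]$. In particular $t\circ g\neq t$, and therefore $t$ and $t\circ g$ are algebraically independent over $k$. Only finitely many pairs $(g,\zeta)$ occur.

Fix such a pair and an integer $n$. By linear algebra there is a nonzero $P\in k_0[T_1,T_2]$, of degree at most $n$ in each variable, with $P(t,\iota(t))=O(t^{n^2})$. The function $P(t,t\circ g)$ is not identically zero. Its characteristic is at most $Cn\,T(r,\phi)+O(\log r)$, with $C$ independent of $n$. It vanishes to order at least $n^2\mu$ at every sufficiently distant pole $\xi$ belonging to the pair. Adding over the pairs, we get $N(r,\phi)\leq(C'/n)\,T(r,\phi)+O(\log r)$, with $C'$ independent of $n$. This completes the proof.
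\end{proof}

\subsection{Proof of Theorem \ref{ode}}
The generators of the fields $K_z$ are continuable by Lemma \ref{painleve}. Let $I$ be the set of all continuations to $x_0$ of the transcendental generators. Its elements are solutions of general type of finitely many equations over $k$.

Call two elements of $I$ equivalent if they are algebraically dependent over $k$. By Theorem \ref{hrushovski}(2) the classes are finite. For a set $J$ of classes, let $K(J)$ be the differential field generated over $k$ by their members.

By Theorem \ref{hrushovski}(1) the fields attached to the individual classes are algebraically independent over $k$. They are linearly disjoint because $k$ is algebraically closed. Hence $K(J)\cap K(J')=K(J\cap J')$. It follows that for every $\varphi$ in the monodromy field there is a unique smallest finite set $J$ with $\varphi\in K(J)$.

A loop defines an automorphism of the field generated over $\C(x)$ by all the continuations. Extend it to the algebraic closure. The extension preserves $k$ and permutes the classes. If $\varphi$ is single-valued, it therefore preserves $J$. The members of the classes in $J$ then have finitely many branches, so $J$ is empty by Lemma \ref{malmquist}. Thus $\varphi$ is a single-valued algebraic function, that is, a rational function.

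This proves (R). Assertions (1) and (2) follow from Theorem \ref{oneform}, Remark \ref{descent} and Theorem \ref{main}.

\appendix\section{}

\subsection{Subharmonic limits}
\begin{lemma}\label{limits}
Let $f,g$ be moderate sequences on a disc, and assume that the limits below exist. Then
\begin{enumerate}
\item $[fg]=[f]+[g]$ and $[f+g]\leq\max([f],[g])$ at every point;
\item $[g']\leq[g]$ at every point;
\item if $[f],[g]\not\equiv-\infty$, then $\nabla[f]=\nabla[g]$ almost everywhere on the set where $[\Wr(f,g)]<[f]+[g]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The relations in (1) hold almost everywhere. They hold everywhere because a subharmonic function is the limit of its means over shrinking discs.

If $[g](p)<\lambda$, then by Hartogs' lemma $|g_n|\leq e^{\lambda h_n}$ on a fixed disc about $p$ for large $n$. Cauchy's estimate gives $[g'](p)\leq\lambda$. This proves (2).

The gradients of $h_n^{-1}\log|g_n|$ converge to $\nabla[g]$ in $L^1_{loc}$ (\cite{Ho}, Theorem 3.2.13), and likewise for $f$. Hence $\Wr(f_n,g_n)/(h_nf_ng_n)$ converges in measure to $2\partial([g]-[f])$. On the set in (3) it converges in measure to $0$.
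\end{proof}

\begin{lemma}\label{circles}
Let $\mathcal U$ be a countable family of subharmonic functions on a disc, all finite at a point $p$. Let $\mathcal U_0\subset\mathcal U$ be finite, $N$ a set of area zero, and $\eta>0$. For some arbitrarily small $r$, there is a union $\Gamma$ of the circle $|x-p|=r$ and one of its radii such that
\begin{enumerate}
\item $\Gamma\cap N$ has zero length;
\item every $v\in\mathcal U$ is finite and absolutely continuous on $\Gamma$, with derivative given almost everywhere on $\Gamma$ by $\nabla v$;
\item $|v-v(p)|<\eta$ on $\Gamma$ for $v\in\mathcal U_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
On a fixed disc $|x-p|<2r_0$, write $v$ as a harmonic function plus $\int\log|x-\zeta|\,d\mu(\zeta)$. Put $G(x)=\int|x-\zeta|^{-1}d\mu(\zeta)$. Since $v(p)$ is finite,
$$
\int_0^{r_0}\!\!\int_0^{2\pi}G(p+re^{i\theta})\,d\theta\,dr\ \leq\ C\int\bigl(1+\bigl|\log|\zeta-p|\bigr|\bigr)\,d\mu(\zeta)\ <\ \infty\ .
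$$
Hence $G$ is integrable on almost every radius and almost every circle. On such a curve, Fubini's theorem shows that the potential is an indefinite integral of its derivative, which is bounded by $G$. So (1) and (2) hold for almost every direction and almost every $r$. Fix such a direction.

Let $I(r)$ be the sum over $v\in\mathcal U_0$ of the integrals of $G$ over the circle of radius $r$, with respect to length. Then $\int_0^{r_0}I(r)\,dr/r<\infty$. So every interval $(0,r_1)$ contains a set of positive measure on which $I(r)<\eta/2$. Together with continuity along the radius this gives (3).
\end{proof}

\subsection{Almost invariant subspaces}
\begin{lemma}\label{folner}
Let $\F$ be a countable field of characteristic zero. There are nonzero finite dimensional $\Q$-subspaces $M_j\subset\F$ such that, for every $\F$-subspace $B\subseteq\F^d$,
$$
\lim_{j\to\infty}\ \dim_\Q(B\cap M_j^d)\,/\dim_\Q M_j\ =\ \dim_\F B\ .
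$$
\end{lemma}
\begin{proof}
Enumerate $\F$ as $\varphi_1,\varphi_2,\dots$. The span of the monomials of degree at most $s$ in $\varphi_1,\dots,\varphi_j$ has dimension bounded by a polynomial in $s$. So for some $s$ the dimension grows by a factor at most $1+1/j$ in passing from $s$ to $s+1$. Let $M_j$ be the span for this $s$. Then for each $\varphi\in\F$, the space $\{t\in M_j\mid\varphi t\in M_j\}$ has codimension $o(\dim M_j)$ in $M_j$.

After permuting the coordinates, $B$ is the graph of a matrix $(\varphi_{il})$ over $\F^e$, where $e=\dim B$. The space $B\cap M_j^d$ projects injectively into $M_j^e$. Its image contains all $(t_l)\in M_j^e$ with $\varphi_{il}t_l\in M_j$ for all $i,l$. The lemma follows.
\end{proof}

\subsection{Continuation of solutions}
The following lemma is essentially Painlev\'e's theorem on movable singularities \cite{Pa}. We need it for arbitrary continuous paths.

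\begin{lemma}\label{painleve}
Let $K$ be a differential field which is generated, as a field over $\C(x)$, by finitely many continuable germs. Let $y$ be a meromorphic germ satisfying a first order algebraic differential equation over $K$. Then $y$ is continuable. If $K$ is algebraic over $\C(x)$, then all singularities of $y$ outside a finite set are algebraic.
\end{lemma}
\begin{proof}
This is clear if $y$ is algebraic over $K$. Otherwise $K(y,y')$ is the function field of a smooth projective curve over $K$. Let $X$ be the Riemann surface of the generators of $K$. Remove from $X$ a discrete set, finite in the algebraic case. The curve then gives a smooth proper family $\pi:\mathcal Y\to X$, and the derivation gives a nonsingular foliation of $\mathcal Y$ with no leaf inside a fiber. The germ $y$ determines a leaf $\Lambda$. The map $\Lambda\to X$ has countably many critical points, and $y$ is meromorphic on $\Lambda$.

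It remains to show that if a path $\gamma:[0,1]\to X$ lifts to $\Lambda$ on $[0,1)$, then the lift has a limit in $\Lambda$. By properness the lift has a cluster point $P$ over $\gamma(1)$. Choose coordinates $(s,t)$ at $P$ in which the leaves are $t=\text{const}$. The map $\pi$ is not constant on $t=0$. So there are $\delta,\delta'$ such that the image of $\{|s|=\delta,\ |t|\leq\delta'\}$ omits a disc $D$ about $\gamma(1)$.

The lift enters the box $|s|<\delta$, $|t|<\delta'$ at a time after which $\gamma$ stays in $D$. From then on it remains in a single disc $t=\text{const}$. Its cluster set is a connected subset of a finite fiber of $\pi$ on the closure of that disc, and hence is one point.
\end{proof}

\end{document}
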